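\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\sinit}{s_{\mathrm{init}}}

\title{Deterministic Finite-Memory Bias Estimation\\ by a Walk on a Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic, time-invariant machine with $S$ states reads independent tosses of a coin and maintains an estimate of its unknown bias $\theta\in[0,1]$. Berg, Ordentlich and Shayevitz proved that such a machine can have worst-case asymptotic quadratic risk $O(1/S)$, which is optimal and refutes a conjecture of Leighton and Rivest. We give a short proof of their theorem, with the explicit bound $27/S$. Our machine reads three bits at a time and uses them to walk on a staircase in $\mathbb{Z}^2$ that follows the logarithms of the binomial coefficients. By detailed balance, the limiting law of its horizontal position is within a factor of $4$ of a binomial law, so the theorem reduces to the formula for the binomial variance.
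\end{abstract}

\section{Introduction}

When samples are plentiful and memory is scarce, the accuracy of an estimator is limited by how much it can remember. The basic example is estimating the bias of a coin with a finite automaton. The optimal rate for this problem is known, but the existing proof that deterministic automata attain it is rather involved. The purpose of this paper is to give a simple one.

Let $X_1,X_2,\ldots$ be independent $\Bern(\theta)$ bits. An \emph{$S$-state estimation procedure} is given by a set $\mathcal{M}$ of $S$ states, an initial state $\sinit\in\mathcal{M}$, an update rule $f:\mathcal{M}\times\{0,1\}\to\mathcal{M}$, and an estimate $\hat\theta:\mathcal{M}\to[0,1]$. Its successive states are
\begin{align}
M_0=\sinit,\qquad M_n=f(M_{n-1},X_n).
\end{align}
Its asymptotic risk at $\theta$, and the minimax risk over all $S$-state procedures, are
\begin{align}
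R_\theta(f,\hat\theta)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\E\bigl(\hat\theta(M_i)-\theta\bigr)^2,
\qquad
R(S)=\inf_{f,\hat\theta}\,\sup_{\theta\in[0,1]}R_\theta(f,\hat\theta).\label{eq:risk}
\end{align}
The rule $f$ has no clock and no coins of its own. We write $R_{\mathsf{rand}}(S)$ for the minimax risk when $f$ may use fresh external randomness at every step.

\citet{samaniego} found a randomized counter on $\{0,\ldots,K\}$ whose stationary law is $\mathrm{Binomial}(K,\theta)$, which gives $R_{\mathsf{rand}}(S)=O(1/S)$. \citet{leighton} proved the matching bound $R_{\mathsf{rand}}(S)=\Omega(1/S)$. They also simulated the counter deterministically, at a cost of $O(\log K)$ auxiliary states per counter value, and conjectured that the resulting bound $R(S)=O(\log S/S)$ was tight. \citet{berg21} refuted the conjecture by proving $R(S)=O(1/S)$, with a constant of $600$. We reprove their theorem in the following form.

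\begin{theorem}\label{thm:main}
For every $S\ge1$,
\begin{align}
R(S)\le\frac{27}{S}.
\end{align}
Moreover, for every integer $K\ge1$ there is a deterministic procedure with at most $21K$ states such that $R_\theta(f,\hat\theta)\le4\theta(1-\theta)/K$ for all $\theta\in[0,1]$.
\end{theorem}

Together with $R(S)\ge R_{\mathsf{rand}}(S)$ and the lower bound of Leighton and Rivest, which we use nowhere else, this recovers the minimax rate.

\begin{corollary}[\citealp{berg21}]
$R(S)=\Theta(1/S)$.
\end{corollary}

\subsection{Related work}

The closest work is that of \citet{berg21}, which contains the only earlier proof of $R(S)=O(1/S)$ known to us; see also the survey of \citet{berg24}. Their machine links $\Theta(\sqrt S)$ run-based hypothesis tests taken from \citet{berg20}. Its analysis needs error bounds for these tests at nearby hypotheses, a coupling for composite hypotheses, a drift estimate, a formula for the stationary law in terms of holding times, and a comparison of those holding times. None of these steps appears below. Every move of our machine takes exactly three samples, and its stationary law can be written down at once.

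Several of our ingredients are classical. The binomial target is that of \citet{samaniego}; \citet{jain} likewise study counters through the shape of their stationary law, which in their case is Gaussian. We use the fact that words of equal length with equally many ones are equally likely. This is the basis of the extractors of \citet{vonneumann} and \citet{elias}, and of the simulation of \citet{leighton}. Confining a reversible walk to a set by rejecting the moves that leave it goes back to \citet{metropolis}. What we add is the staircase, which produces the binomial law up to a constant factor using only $O(K)$ states.

Randomization has also been studied in finite-memory hypothesis testing. There, \citet{hellmancover} found the optimal error of randomized machines, and \citet{hellman72} showed that deterministic machines can match it with a problem-dependent number of extra bits. For estimation with a free clock, \citet{wu} attain risk $O(1/S^2)$ from $O(S^2)$ samples, but their update rule varies with time and so falls outside the present model.

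\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

This section builds the machine and bounds its risk, using two short lemmas that are verified in Section~\ref{sec:claims}. Fix an integer $K\ge1$.

We would like the machine to output $k/K$ with probability roughly $\binom Kk\theta^k(1-\theta)^{K-k}$. The idea is to produce the powers of $\theta$ and $1-\theta$ with one coordinate of a planar walk, and the binomial coefficient with the other. A step to the right will multiply the stationary probability by $\theta/(1-\theta)$, and a step up will multiply it by $2$. The binomial coefficients rise from $1$ to less than $2^K$ and then fall back, so fewer than $K$ doublings and $K$ halvings suffice to follow all of them to within a factor of $2$.

Assign a step $\Delta(b)\in\mathbb{Z}^2$ to each block $b\in\{0,1\}^3$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
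\hline
block $b$ & step $\Delta(b)$ & probability of the step\\
\hline
$111$ & right, $(1,0)$ & $\theta^3$\\
$110$ & left, $(-1,0)$ & $\theta^2(1-\theta)$\\
$100$, $010$ & up, $(0,1)$ & $2\theta(1-\theta)^2$\\
$001$ & down, $(0,-1)$ & $\theta(1-\theta)^2$\\
$000$, $011$, $101$ & none, $(0,0)$ & the remainder\\
\hline
\end{tabular}
\end{center}

Call a finite set $V\subset\{0,\ldots,K\}\times\mathbb{Z}$ \emph{admissible} if it contains $(0,0)$ and $(K,0)$ and is connected by horizontal and vertical unit steps. The \emph{walk machine} on an admissible set $V$ uses its first sample to select the starting position $(KX_1,0)$. It then reads the input in consecutive blocks of three. After a block $b$ it moves from its position $v$ to $v+\Delta(b)$ if this point is in $V$, and otherwise stays at $v$. At position $(k,j)$ its estimate is $k/K$.

This is a deterministic, time-invariant procedure. Its states are $\sinit$, whose estimate is irrelevant, and the pairs $(v,u)$, where $v\in V$ and $u$ is the unfinished block, a binary word of length $0$, $1$ or $2$. It therefore has $1+7|V|$ states. If $\theta=0$ it stays at $(0,0)$ forever. If $\theta=1$ it stays at $(K,0)$ forever, since every attempt to step right is rejected. In both cases the risk is zero. For the other values of $\theta$, the risk depends on $V$ only through the \emph{column weights}
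\begin{align}
c_k=\sum_{j:\,(k,j)\in V}2^j,\qquad 0\le k\le K.
\end{align}

\begin{lemma}\label{lem:walk}
For $0<\theta<1$, the walk machine on an admissible set has risk
\begin{align}
R_\theta=\frac{\sum_{k=0}^Kc_k\,\theta^k(1-\theta)^{K-k}\left(\frac kK-\theta\right)^2}{\sum_{k=0}^Kc_k\,\theta^k(1-\theta)^{K-k}}.\label{eq:formula}
\end{align}
\end{lemma}

It remains to find a small admissible set whose column weights are close to $\binom Kk$.

\begin{definition}
Let $h_k=\bigl\lfloor\log_2\binom Kk\bigr\rfloor$ for $0\le k\le K$, and let $h_{-1}=h_{K+1}=0$. The \emph{staircase}, shown in Figure~\ref{fig:stairs}, is the set
\begin{align}
V_K=\bigl\{(k,j)\in\mathbb{Z}^2:\ 0\le k\le K,\ \ \min(h_{k-1},h_{k+1})\le j\le h_k\bigr\}.
\end{align}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.05cm,y=0.68cm,font=\small]
\draw[thick] (0,0)--(1,0)--(1,2)--(2,2)--(2,3)--(4,3)--(4,2)--(5,2)--(5,0)--(6,0);
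\draw[thick] (3,3)--(3,4);
\foreach \x/\y in {0/0,1/0,1/1,1/2,2/2,2/3,3/3,3/4,4/3,4/2,5/2,5/1,5/0,6/0}
  \fill (\x,\y) circle (2.4pt);
\foreach \y in {0,...,4} \node at (-1.2,\y) {$j=\y$};
\node at (-1.2,-1) {$k$};
\node at (-1.2,-1.8) {$c_k$};
\node at (-1.2,-2.6) {$\binom6k$};
\foreach \x/\wt/\bn in {0/1/1,1/7/6,2/12/15,3/24/20,4/12/15,5/7/6,6/1/1}{
  \node at (\x,-1) {$\x$};
  \node at (\x,-1.8) {$\wt$};
  \node at (\x,-2.6) {$\bn$};}
\end{tikzpicture}
\caption{The staircase $V_6$ and its column weights.}\label{fig:stairs}
\end{figure}

\begin{lemma}\label{lem:stairs}
The staircase $V_K$ is admissible, has at most $3K-1$ points, and satisfies
\begin{align}
\frac12\binom Kk\le c_k\le2\binom Kk,\qquad 0\le k\le K.\label{eq:compare}
\end{align}
\end{lemma}

The walk machine on $V_K$ thus has at most $1+7(3K-1)\le21K$ states. For $0<\theta<1$, apply the upper bound of~\eqref{eq:compare} to the numerator of~\eqref{eq:formula}. By the lower bound and the binomial theorem, the denominator is at least $1/2$. Hence
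\begin{align}
R_\theta\le4\sum_{k=0}^K\binom Kk\theta^k(1-\theta)^{K-k}\left(\frac kK-\theta\right)^2=\frac{4\theta(1-\theta)}{K}\le\frac1K,
\end{align}
where the equality holds because $\mathrm{Binomial}(K,\theta)$ has mean $K\theta$ and variance $K\theta(1-\theta)$. Since $R_0=R_1=0$, this proves the second assertion of the theorem.

For the first assertion, if $S\ge84$, take $K=\lfloor S/21\rfloor\ge4$ and pad the machine with unused states. Then $S<21(K+1)\le27K$, so $R(S)\le1/K\le27/S$. If $S<84$, the constant estimate $1/2$ has risk at most $1/4\le27/S$. \qed

\section{Proofs of Technical Claims}\label{sec:claims}

We use one textbook fact \citep[Section~1.6 and Theorem~4.9]{levin}. Let $P$ be the transition matrix of a finite, irreducible, aperiodic Markov chain, and let $w$ be a positive function satisfying the detailed balance equations $w(v)P(v,v')=w(v')P(v',v)$ for all states $v\ne v'$. Then, from any initial distribution, the law of the chain converges to $w/\sum_vw(v)$.

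\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $Z_t$ be the position after $t$ complete blocks. The blocks are i.i.d.\ and independent of $X_1$, so $\{Z_t\}$ is a Markov chain on $V$. It is irreducible because $V$ is connected and all four directions have positive probability. It is aperiodic because the block $000$ leaves it in place. Put
\begin{align}
w(k,j)=2^j\,\theta^k(1-\theta)^{K-k}.
\end{align}
The chain moves only between horizontal or vertical neighbors in $V$, and for these the detailed balance equations read
\begin{align}
w(k,j)\cdot\theta^3&=w(k+1,j)\cdot\theta^2(1-\theta),\\
w(k,j)\cdot2\theta(1-\theta)^2&=w(k,j+1)\cdot\theta(1-\theta)^2.
\end{align}
Both hold by the definition of $w$, so the limiting law of $Z_t$ is proportional to $w$. Summing over $j$, the limiting probability of column $k$ is proportional to $c_k\theta^k(1-\theta)^{K-k}$. At time $i\ge1$ the position of the machine is $Z_{\lfloor(i-1)/3\rfloor}$. Therefore $\E(\hat\theta(M_i)-\theta)^2$ converges to the right side of~\eqref{eq:formula}, and so do the averages in~\eqref{eq:risk}.
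\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stairs}]
The binomial coefficients $\binom Kk$ are unimodal in $k$ and smaller than $2^K$. Hence the sequence $h_{-1},\ldots,h_{K+1}$ weakly increases from $0$ to a maximum $H\le K-1$ and then weakly decreases to $0$. In particular $\ell_k:=\min(h_{k-1},h_{k+1})\le h_k$, so column $k$ consists of the nonempty range of heights $\ell_k,\ldots,h_k$.

\emph{Admissibility.} Since $h_0=h_K=0$, the points $(0,0)$ and $(K,0)$ belong to $V_K$. Each column is connected. For $0\le k<K$, both $\ell_k$ and $\ell_{k+1}$ are at most $\min(h_k,h_{k+1})$, so columns $k$ and $k+1$ both contain a point at this height. Thus $V_K$ is connected.

\emph{Size.} Write $x^+=\max(x,0)$. Column $k$ has
\begin{align}
1+h_k-\ell_k\le1+(h_k-h_{k-1})^++(h_k-h_{k+1})^+
\end{align}
points. Summed over $k$, the last two terms give the total rise and the total fall of the sequence, each of which equals $H$. So $|V_K|\le K+1+2H\le3K-1$.

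\emph{Weights.} The number $c_k$ is a sum of distinct powers of two, the largest being $2^{h_k}$, so it lies in $[2^{h_k},2^{h_k+1})$. By the definition of $h_k$, the number $\binom Kk$ lies in the same interval. This gives~\eqref{eq:compare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berg et~al.(2020)]{berg20}
T.~Berg, O.~Ordentlich, and O.~Shayevitz.
Binary hypothesis testing with deterministic finite-memory decision rules.
In \emph{IEEE International Symposium on Information Theory}, 2020. arXiv:2005.07445.

\bibitem[Berg et~al.(2021)]{berg21}
T.~Berg, O.~Ordentlich, and O.~Shayevitz.
Deterministic finite-memory bias estimation.
In \emph{Conference on Learning Theory}, PMLR 134:566--585, 2021. arXiv:2206.09390.

\bibitem[Berg et~al.(2024)]{berg24}
T.~Berg, O.~Ordentlich, and O.~Shayevitz.
Statistical inference with limited memory: A survey.
arXiv:2312.15225, 2024.

\bibitem[Elias(1972)]{elias}
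P.~Elias.
The efficient construction of an unbiased random sequence.
\emph{Annals of Mathematical Statistics}, 43(3):865--870, 1972.

\bibitem[Hellman(1972)]{hellman72}
M.~E. Hellman.
The effects of randomization on finite-memory decision schemes.
\emph{IEEE Transactions on Information Theory}, 18(4):499--502, 1972.

\bibitem[Hellman and Cover(1970)]{hellmancover}
M.~E. Hellman and T.~M. Cover.
Learning with finite memory.
\emph{Annals of Mathematical Statistics}, 41(3):765--782, 1970.

\bibitem[Jain and Tyagi(2018)]{jain}
A.~Jain and H.~Tyagi.
Effective memory shrinkage in estimation.
In \emph{IEEE International Symposium on Information Theory}, 2018.

\bibitem[Leighton and Rivest(1986)]{leighton}
F.~T. Leighton and R.~L. Rivest.
Estimating a probability using finite memory.
\emph{IEEE Transactions on Information Theory}, 32(6):733--742, 1986.

\bibitem[Levin and Peres(2017)]{levin}
D.~A. Levin and Y.~Peres.
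\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem[Metropolis et~al.(1953)]{metropolis}
N.~Metropolis, A.~W. Rosenbluth, M.~N. Rosenbluth, A.~H. Teller, and E.~Teller.
Equation of state calculations by fast computing machines.
\emph{Journal of Chemical Physics}, 21(6):1087--1092, 1953.

\bibitem[Samaniego(1973)]{samaniego}
F.~J. Samaniego.
Estimating a binomial parameter with finite memory.
\emph{IEEE Transactions on Information Theory}, 19(5):636--643, 1973.

\bibitem[von Neumann(1951)]{vonneumann}
J.~von Neumann.
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

\bibitem[Wu et~al.(2026)]{wu}
Z.~Wu, Z.~Wang, and M.~Deng.
The cost of working memory in streaming mean estimation.
arXiv:2610.39540, 2026.

\end{thebibliography}

\end{document}
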